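\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ncm}{\overline{\langle \mu \rangle}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
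\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakz}{\mathfrak{z}}

\title{The Normal Closure of a Compact\\ Invariant Random Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every ergodic compact invariant random subgroup of a compactly generated, locally compact, second countable group lies in a compact normal subgroup. The same holds in every $p$-adic Lie group. Without compact generation, a compact invariant random subgroup always lies in the locally elliptic radical, but need not lie in the closure of the polycompact radical: a solvable group with no non-trivial compact normal subgroup can contain a lattice with a central involution. This answers the questions of Cohen, Gl\"ockner, Goffer and Lederle.
\end{abstract}

\section{Introduction}

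Let $G$ be a locally compact second countable (\emph{lcsc}) group, and let $\Sub(G)$ be its Chabauty space of closed subgroups. Following Ab\'ert--Glasner--Vir\'ag \cite{AGV}, a Borel probability measure $\mu$ on $\Sub(G)$ that is preserved by conjugation is called an \emph{invariant random subgroup} (IRS). Its \emph{normal closure} $\ncm$ is the least closed subgroup containing $\mu$-almost every subgroup. We say that $\mu$ is \emph{compact} if $\mu$-almost every subgroup is compact.

Bader--Duchesne--L\'ecureux \cite{BDL} showed that amenability passes from an IRS to its normal closure. Cohen--Gl\"ockner--Goffer--Lederle \cite{CGGL} asked to what extent compactness does. They compare $\ncm$ with the \emph{polycompact radical} $\calW(G)$, which is the union of the compact normal subgroups, and with the \emph{locally elliptic radical} $\calE(G)\supseteq\overline{\calW(G)}$, which is the largest closed normal subgroup in which every compact set generates a relatively compact subgroup.

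For an ergodic compact IRS, they prove that $\ncm$ is compact if $G$ is a real Lie group, a compactly generated or algebraic $p$-adic Lie group, or a compactly generated group that is hyperbolic or has infinitely many ends. They obtain $\ncm\le\calE(G)$ in all $p$-adic Lie groups, and they place $\ncm$ in the Levi subgroup of every element when $G$ is totally disconnected. Three questions are left open \cite[Questions 1.5 and 1.6]{CGGL}:
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Is $\ncm$ compact whenever $G$ is compactly generated and $\mu$ is compact and ergodic?
\item\label{Q2} Is $\ncm\le\overline{\calW(G)}$ for every compact IRS of every lcsc group?
\item\label{Q3} Is $\ncm\le\calE(G)$ for every compact IRS of every lcsc group?
\end{enumerate}
We show that the answers are yes, no and yes. The first theorem settles \ref{Q1} and the remaining $p$-adic case. Lie groups are assumed second countable throughout.

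\begin{theorem}\label{thm:main}
Let $G$ be a compactly generated lcsc group, or any real or $p$-adic Lie group, and let $\mu$ be a compact IRS of $G$. Then $\ncm\le\calW(G)$. If $\mu$ is ergodic, then $\ncm$ is compact.
\end{theorem}

For an arbitrary group, we can control one compactly generated subgroup at a time.

\begin{theorem}\label{thm:general}
Let $\mu$ be a compact IRS of an lcsc group $G$, and let $L\le G$ be a subgroup generated by a compact set. Then every compact subset of $\ncm$ lies in a compact open subgroup of $\ncm$ that is normalised by $L$. In particular, $\ncm\le\calE(G)$.
\end{theorem}

This settles \ref{Q3}. Taking $L$ cyclic recovers the result on Levi subgroups \cite[Theorem 1.8]{CGGL}.

As in \cite{CGGL}, we pass from random subgroups to random elements. A finite Borel measure on $G$ is \emph{central} if it is invariant under conjugation. Write $C^L=\bigcup_{g\in L}gCg^{-1}$, and let $B(G)$ be the normal subgroup of elements whose conjugacy class is relatively compact. Note that $\calW(G)\le B(G)$. Our arguments apply to all central measures, whether or not they come from a compact IRS.

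\begin{theorem}\label{thm:central}
Let $\nu$ be a central probability measure on an lcsc group $G$, and let $C$ be a compact subset of $\overline{\langle\supp\nu\rangle}$. Then $C^L$ is relatively compact for every subgroup $L\le G$ generated by a compact set.

If $G$ is compactly generated, or is a real or $p$-adic Lie group, then $C^G$ is relatively compact. In that case $\supp\nu\subseteq B(G)$, and $\supp\nu$ is compact if $\nu$ is ergodic.
\end{theorem}

For real Lie groups, results of this kind go back to Greenleaf--Moskowitz--Rothschild \cite{GMRa,GMRb}, and we claim no novelty there. Sit \cite{Sit} treated algebraic groups over local fields of characteristic zero. Raja \cite{Raja} proved that a conjugacy class carrying an invariant probability measure is relatively compact, for a class of groups that includes the metabelian ones.

\begin{corollary}\label{cor:lattice}
Let $G$ be as in Theorem \ref{thm:main}, and let $\Gamma\le G$ be a closed subgroup of finite covolume, for instance a lattice. Every compact subgroup of $G$ normalised by $\Gamma$ lies in a compact normal subgroup of $G$, and the centraliser of $\Gamma$ lies in $B(G)$.
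\end{corollary}

It is asked in \cite[Remark 1.7]{CGGL} whether a finite normal subgroup of a lattice lies in $\calW(G)$ for every $G$. The following examples answer this question and \ref{Q2} in the negative.

\begin{theorem}\label{thm:examples}
For each of the following properties, there is a non-trivial totally disconnected lcsc group $G$ with $\calW(G)=B(G)=\{1\}$ that has it.
\begin{enumerate}[label=(\roman*)]
\item\label{ex:lattice} The group $G$ is solvable of derived length at most three, and has a lattice whose centre contains an involution $z$. Hence the conjugacy class of $\langle z\rangle$ carries an ergodic compact IRS.
\item\label{ex:spanning} The group $G$ has a compact IRS $\mu$ with $\ncm=G$.
\end{enumerate}
\end{theorem}

Part \ref{ex:lattice} also shows that Raja's theorem does not extend to solvable groups. Part \ref{ex:spanning} shows that \ref{Q2} cannot be repaired by using the polycompact radical of $\ncm$ in place of that of $G$.

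The main step is Theorem \ref{thm:tdlc}, which concerns a totally disconnected group $N$ with a central measure of full support. Convolution by this measure commutes with the regular representation of $N$. Near the top of its spectrum, two given compact open subgroups have exactly the same fixed vectors, and the required width of the spectral window does not change when both are moved by a measure-preserving automorphism. The equality therefore propagates along a compact generating set with no loss. This yields a non-zero function in $L^2(N)$ fixed by all conjugates of a compact open subgroup. The argument is a relative of the classical proof that amenable Kazhdan groups are compact (see \cite{BHV}).

\section{Preliminaries}

An element is \emph{elliptic} if it lies in a compact subgroup. We write $G^0$ for the identity component of $G$, and $m_H$ for the Haar probability measure of a compact group $H$. A measure is \emph{symmetric} if it is invariant under inversion.

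\begin{definition}
A closed subgroup $N$ of an lcsc group $G$ is a \emph{central support} in $G$ if $N=\supp\nu$ for some central probability measure $\nu$ on $G$.
\end{definition}

A central support $N$ is normal. If $O\le G$ is open, then restricting and normalising $\nu$ shows that $N\cap O$ is a central support in $O$. If $K\le N$ is closed and normal in $G$, then pushing $\nu$ forward shows that $N/K$ is a central support in $G/K$.

\begin{lemma}\label{lem:support}
Let $G$ be an lcsc group.
\begin{enumerate}[label=(\roman*)]
\item If $\nu$ is a central probability measure on $G$, then $\overline{\langle\supp\nu\rangle}$ is the support of a symmetric central probability measure.
\item If $\mu$ is a compact IRS of $G$, then $\ncm$ is a central support, and it is topologically generated by its elliptic elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\sigma$ be the average of $\nu$ and its image under inversion, and take $\sum_{n\ge1}2^{-n}\sigma^{*n}$.

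For (ii), we use \cite[Proposition 2.4]{CGGL}: the formula $\nu=\int m_H\,d\mu(H)$ defines a central probability measure whose support contains every $H\in\supp\mu$. Since $\nu(\ncm)=1$, we get $\ncm=\overline{\langle\supp\nu\rangle}$, and (i) applies. The closed subgroup generated by the elliptic elements of $\ncm$ contains $\mu$-almost every subgroup, so it equals $\ncm$.
\end{proof}

For normal closures of compact IRSs, the next lemma is a case of the theorem of \cite{BDL}.

\begin{lemma}\label{lem:amenable}
An lcsc group $N$ with a central probability measure $\nu$ of full support is amenable.
\end{lemma}

\begin{proof}
Let $N$ act continuously and affinely on a non-empty compact convex subset $Q$ of a locally convex space. The map $q\mapsto\int xq\,d\nu(x)$ is a continuous affine self-map of $Q$, and it commutes with $N$ because $\nu$ is central. Its fixed point set $Q_0$ is compact, convex and $N$-invariant, and it is non-empty by the Markov--Kakutani theorem. Let $q$ be an extreme point of $Q_0$. The image of $\nu$ under $x\mapsto xq$ is a Radon probability measure on $Q_0$ with barycentre $q$, so it is the Dirac mass at $q$. As $\nu$ has full support, $N$ fixes $q$.
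\end{proof}

We also need a standard fact about linear actions; compare \cite{Fur}.

\begin{lemma}\label{lem:linear}
Let $\sigma$ be a finite measure on a finite-dimensional real vector space $E$, whose support spans $E$. Then the stabiliser of $\sigma$ in $\GL(E)$ is bounded, hence relatively compact.
\end{lemma}

\begin{proof}
Otherwise there are $g_n$ preserving $\sigma$ with $\|g_n\|\to\infty$ and $g_n/\|g_n\|\to T\ne0$. Then $\|g_nv\|\to\infty$ for all $v\notin\ker T$. By Fatou's lemma, $\sigma(E\setminus\ker T)\le\sigma(E\setminus B)$ for every ball $B$. So $\sigma$ is supported on $\ker T$, a contradiction.
\end{proof}

\section{Almost connected groups}

An lcsc group $M$ is \emph{almost connected} if $M/M^0$ is compact. For such a group, $\calW(M)$ is compact \cite[Example 2.3]{Cor}, and $M/\calW(M)$ is a Lie group by the Gleason--Yamabe theorem. This section reduces our positive results to finding a suitable almost connected subgroup.

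\begin{proposition}\label{prop:structure}
Let $N$ be a central support in an lcsc group $G$. Suppose that $N$ has an almost connected subgroup $M$ that is open in $N$ and normal in $G$. Then:
\begin{enumerate}[label=(\alph*)]
\item\label{bounded} $C^G$ is relatively compact for every compact $C\subseteq N$.
\item\label{elliptic} The elliptic elements of $N$ form a closed subgroup $P$. Every compact subset of $P$ lies in a compact open subgroup of $P$ that is normal in $G$.
\end{enumerate}
\end{proposition}

We begin with connected Lie groups, the setting of \cite{GMRa}, and include a proof for completeness.

\begin{lemma}\label{lem:vector}
Let $Z$ be a connected Lie group with no non-trivial compact normal subgroup. If $Z$ has a central measure $\sigma$ of full support, then $Z\cong\bbR^d$ for some $d\ge0$.
\end{lemma}

\begin{proof}
Let $\frakq$ be the Lie algebra of $Z$, with centre $\frakz$, and let $E\subseteq\operatorname{End}(\frakq)$ be the linear span of $\Ad(Z)$. By Lemma \ref{lem:linear} applied to $\Ad_*\sigma$, conjugation by $\Ad(Z)$ defines a relatively compact subgroup of $\GL(E)$. Since $E$ contains $\ad(\frakq)\cong\frakq/\frakz$, the Lie algebra $\frakq/\frakz$ has an invariant inner product. It is thus the direct sum of an abelian ideal and a compact semisimple ideal $\fraks$.

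The preimage of $\fraks$ in $\frakq$ is a central extension of $\fraks$, so its derived algebra is an ideal of $\frakq$ isomorphic to $\fraks$. By Weyl's theorem, the corresponding normal subgroup of $Z$ is compact. Hence $\fraks=0$, and $Z$ is nilpotent.

The maximal compact subgroup of a connected nilpotent Lie group is central, so here it is trivial and $Z$ is simply connected. Thus $\exp\colon\frakq\to Z$ is a diffeomorphism intertwining $\Ad$ with conjugation. By Lemma \ref{lem:linear} applied to $\log_*\sigma$, the unipotent group $\Ad(Z)$ is bounded, hence trivial. So $Z$ is abelian and simply connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
The subgroup $\calW(M)$ is compact and normal in $G$, and both conclusions can be checked modulo this subgroup. We may therefore assume $\calW(M)=\{1\}$. Then $M$ and $N$ are Lie groups. Let $\nu$ be a central probability measure on $G$ with support $N$, and put $Z=N^0=M^0$. The compact group $\calW(Z)$ is normal in $M$, hence trivial. As $Z$ is open in $N$, Lemma \ref{lem:vector} applies to $\nu|_Z$ and gives $Z\cong\bbR^d$.

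Let $x\in N$. The conjugates of the component $xZ$ are components of $N$ of the same positive measure, so the stabiliser $G_1$ of $xZ$ has finite index in $G$. For $g\in G_1$ and $z\in Z$,
\begin{equation}\label{eq:affine}
g(xz)g^{-1}=x\cdot(x^{-1}gxg^{-1})\cdot(gzg^{-1}).
\end{equation}
Thus $G_1$ acts on $xZ\cong\bbR^d$ by affine maps, preserving a finite measure of full support. View this affine space as $\bbR^d\times\{1\}\subseteq\bbR^{d+1}$. Lemma \ref{lem:linear} shows that $C^{G_1}$, and hence $C^G$, is relatively compact for every compact $C\subseteq xZ$. A compact subset of $N$ meets only finitely many components, so \ref{bounded} follows.

By \eqref{eq:affine}, an element $g\in Z$ acts on $xZ$ as the translation by $x^{-1}gxg^{-1}$. This translation has bounded orbits, so it is trivial. Therefore $Z$ is central in $N$.

Since $N/Z$ is discrete and $Z$ has no non-trivial compact subgroup, $P$ is the set of elements of finite order in $N$. Since $Z$ is central and torsion-free, each component of $N$ contains at most one element of $P$. So $P$ is closed and discrete, and each of its elements has finitely many $G$-conjugates. Dietzmann's lemma \cite[14.5.7]{Rob} states that a finite conjugation-invariant set of elements of finite order generates a finite normal subgroup. Hence every finite subset of $P$ lies in a finite normal subgroup of $G$ contained in $P$. This proves \ref{elliptic}.
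\end{proof}

\section{Totally disconnected groups}

\subsection{Compactly generated groups of automorphisms}

In this subsection, $N$ is a totally disconnected lcsc group and $\nu$ is a symmetric central probability measure on $N$ of full support. We do not assume that $N$ is compactly generated.

\begin{theorem}\label{thm:tdlc}
Let $L$ be a compactly generated lcsc group acting continuously on $N$ by automorphisms that preserve $\nu$. Then every compact open subgroup of $N$ lies in an $L$-invariant compact open subgroup.
\end{theorem}

Let $\lambda$ be the left regular representation of $N$ on $L^2(N)$, and put
\[
\Delta=1-\int_N\lambda(x)\,d\nu(x).
\]
As $\nu$ is symmetric, $\Delta$ is a bounded self-adjoint operator. It is positive, because
\begin{equation}\label{eq:energy}
\langle\Delta\xi,\xi\rangle=\frac12\int_N\|\lambda(x)\xi-\xi\|^2\,d\nu(x).
\end{equation}
For $\epsilon>0$, let $P_\epsilon$ be the spectral projection of $\Delta$ for the interval $[0,\epsilon]$. For a compact open subgroup $U\le N$, let $p_U=\int\lambda(u)\,dm_U(u)$ be the orthogonal projection onto the $U$-fixed vectors. Since $\nu$ is central, $\Delta$ commutes with $\lambda(N)$. Consequently $P_\epsilon$ commutes with every $p_U$.

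For compact open subgroups $V\le U$ of $N$, define
\[
c(U,V)=[U:V]\cdot\min_{u\in U}\nu(uV).
\]
This number is positive, because $\nu$ has full support.

\begin{lemma}\label{lem:gap}
If $0<\epsilon<c(U,V)$, then $p_VP_\epsilon=p_UP_\epsilon$.
\end{lemma}

\begin{proof}
The operator $(p_V-p_U)P_\epsilon$ is a product of two commuting projections. A vector $\xi$ in its range is fixed by $V$ and satisfies $p_U\xi=0$ and $P_\epsilon\xi=\xi$. In particular,
\[
\sum_{uV\in U/V}\lambda(u)\xi=[U:V]\,p_U\xi=0.
\]
Restricting the integral in \eqref{eq:energy} to $U$, we obtain
\[
\epsilon\|\xi\|^2\ \ge\ \langle\Delta\xi,\xi\rangle
\ \ge\ \Big(\min_{u\in U}\nu(uV)\Big)\sum_{uV\in U/V}\big(\|\xi\|^2-\operatorname{Re}\langle\lambda(u)\xi,\xi\rangle\big)
\ =\ c(U,V)\|\xi\|^2 .
\]
Hence $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
For every compact open subgroup $U\le N$ and every $\epsilon>0$, we have $p_UP_\epsilon\ne0$.
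\end{lemma}

\begin{proof}
By Lemma \ref{lem:amenable}, $N$ is amenable. So there are unit vectors $\xi_n\in L^2(N)$ with $\|\lambda(x)\xi_n-\xi_n\|\to0$ uniformly on compact sets \cite[Appendix G]{BHV}. Then $\|p_U\xi_n-\xi_n\|\to0$. By \eqref{eq:energy} and dominated convergence,
\[
\epsilon\,\|\xi_n-P_\epsilon\xi_n\|^2\le\langle\Delta\xi_n,\xi_n\rangle\longrightarrow0 .
\]
It follows that $\|p_UP_\epsilon\xi_n\|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tdlc}]
Let $U\le N$ be a compact open subgroup, and let $S$ be a compact symmetric generating set of $L$ containing $1$. The stabiliser of $U$ in $L$ is open, so there are only finitely many subgroups $s(U)$ with $s\in S$. Their intersection $V$ is compact and open, and we may choose
\[
0<\epsilon<\min_{s\in S}c(s(U),V).
\]
Let $g\in L$ and $s\in S$. Since $g$ preserves $\nu$, we have $c(gs(U),g(V))=c(s(U),V)>\epsilon$. Applying Lemma \ref{lem:gap} for $s$ and for $1$ gives
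\[
p_{gs(U)}P_\epsilon=p_{g(V)}P_\epsilon=p_{g(U)}P_\epsilon .
\]
By induction on word length, $p_{g(U)}P_\epsilon=p_UP_\epsilon$ for all $g\in L$.

By Lemma \ref{lem:nonzero}, the range of this projection contains a vector $\xi\ne0$. It is fixed by the $L$-invariant open subgroup $K=\langle g(U)\mid g\in L\rangle$. The coefficient $x\mapsto\langle\lambda(x)\xi,\xi\rangle$ vanishes at infinity and equals $\|\xi\|^2$ on the closed set $K$. Therefore $K$ is compact.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic Lie groups}

Here a counting argument replaces compact generation.

\begin{proposition}\label{prop:padic}
Let $N$ be a central support in a $p$-adic Lie group $G$. Then $N$ has a compact open subgroup that is normal in $G$.
\end{proposition}

\begin{proof}
The closed subgroup $N$ is a $p$-adic Lie group. It thus has an open pro-$p$ subgroup $U$ that is topologically generated by finitely many elements, say $d\ge1$, and the Frattini subgroup $\Phi(U)$ is open (see \cite{DDMS}). Let $Y\subseteq U^d$ be the set of tuples that topologically generate $U$. It is a non-empty union of cosets of $\Phi(U)^d$, hence open in $N^d$.

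Let $\nu$ be a central probability measure on $G$ with support $N$. Then $\nu^{\otimes d}(Y)>0$. For $g\in G$, the set $gYg^{-1}$ has the same measure as $Y$, and consists of tuples that topologically generate $gUg^{-1}$. Distinct conjugates of $U$ therefore give disjoint sets of equal positive measure. So $U$ has finitely many conjugates, and their intersection is as required.
\end{proof}

\section{General locally compact groups}

We now combine the two preceding sections.

\begin{proposition}\label{prop:combine}
Let $G$ be a compactly generated lcsc group, or a real or $p$-adic Lie group. Then every central support $N$ in $G$ satisfies conclusions \ref{bounded} and \ref{elliptic} of Proposition \ref{prop:structure}.
\end{proposition}

\begin{proof}
We need an almost connected open subgroup $M$ of $N$ that is normal in $G$. For a real Lie group take $M=N^0$, and for a $p$-adic Lie group use Proposition \ref{prop:padic}.

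Suppose $G$ is compactly generated. It acts continuously by conjugation on the totally disconnected group $N/N^0$. By Lemma \ref{lem:support}(i), it preserves a symmetric probability measure of full support on $N/N^0$, and this measure is central because $N\le G$. By van Dantzig's theorem and Theorem \ref{thm:tdlc}, $N/N^0$ has a $G$-invariant compact open subgroup. Let $M$ be its preimage in $N$.
\end{proof}

Every compact subset of an lcsc group $G$ lies in a compactly generated open subgroup. These subgroups thus form a directed open cover of $G$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:support}(ii), $N=\ncm$ is a central support and is topologically generated by the set $P$ of its elliptic elements. For every compactly generated open subgroup $O\le G$, Proposition \ref{prop:combine} applies to the central support $N\cap O$ in $O$, and shows that $P\cap O$ is a closed subgroup. Hence $P$ is a closed subgroup, and $P=N$.

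Given a compact set $C\subseteq N$, choose $O$ containing $C$ and $L$. By conclusion \ref{elliptic}, $C$ lies in a compact open subgroup of $N\cap O$ that is normal in $O$. This subgroup is open in $N$ and normalised by $L$. In particular, the closed normal subgroup $N$ is locally elliptic, so $N\le\calE(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All elements of $N=\ncm$ are elliptic, by Theorem \ref{thm:general}. By Proposition \ref{prop:combine}, every compact subset of $N$ lies in a compact subgroup of $N$ that is normal in $G$. Thus $N\le\calW(G)$. Using an exhaustion of $N$ by relatively compact open sets, we get compact normal subgroups $K_n$ of $G$ such that every compact subgroup of $N$ lies in some $K_n$. The sets $\Sub(K_n)$ are closed and invariant, and their union has full measure. If $\mu$ is ergodic, then one of them has full measure, so $N\le K_n$ for some $n$.
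\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
By Lemma \ref{lem:support}(i), $N=\overline{\langle\supp\nu\rangle}$ is a central support. For the first assertion, apply Proposition \ref{prop:combine} to $N\cap O$, where $O$ is a compactly generated open subgroup containing $C$ and $L$. For the second, apply it to $N$ in $G$. Finally, choose a compact set $C\subseteq N$ with $\nu(C)>0$. If $\nu$ is ergodic, then the compact invariant set $\overline{C^G}$ has full measure, and so contains $\supp\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
The invariant probability measure on $G/\Gamma$ has full support. If $\Gamma$ normalises a compact subgroup $F$, then its image under $g\Gamma\mapsto gFg^{-1}$ is an ergodic compact IRS $\mu$ with $F\in\supp\mu$. So $F\le\ncm$, and Theorem \ref{thm:main} applies. If $\Gamma$ centralises $x$, then its image under $g\Gamma\mapsto gxg^{-1}$ is a central measure with $x$ in its support, and Theorem \ref{thm:central} applies.
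\end{proof}

\section{Groups with trivial polycompact radical}

Both groups in Theorem \ref{thm:examples} are ascending unions $G=\bigcup_jG_j$ of second countable profinite groups, each open in the next. We give $G$ the group topology in which every $G_j$ is an open subgroup. Then $G$ is totally disconnected, lcsc and unimodular, and every compact subset of $G$ lies in some $G_j$.

\subsection{A lattice with a central involution}

For $n\ge1$, let $k_n$ be the field with $q_n=2^n$ elements. In the affine group $\Aff(k_n)$, the stabiliser of $0$ is $k_n^\times$. Let $\Lambda_n$ be the stabiliser of $1$, so that $|\Lambda_n|=q_n-1$ and $\Lambda_n\cap k_n^\times$ is trivial. For $j\ge0$, put
\[
\Sigma_j=\prod_{n\le j}\Aff(k_n)\times\prod_{n>j}k_n^\times,\qquad
\Sigma=\bigcup_j\Sigma_j,\qquad
\Lambda=\bigoplus_n\Lambda_n\le\Sigma .
\]
The pair $\Lambda\le\Sigma$ is the non-uniform lattice in a metabelian group found by Bader--Caprace--Gelander--Mozes \cite{BCGM}. We extend $\Sigma$ by a suitable module.

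Let $X_n=k_1\times\dots\times k_n$, where $X_0$ consists of the empty word $\varnothing$. The set $T=\bigsqcup_{n\ge0}X_n$ is a rooted tree, on which $\prod_n\Aff(k_n)$ acts coordinatewise. A \emph{flow} is a function $a\colon T\to\bbF_2$ such that
\[
a(v)=\sum_{t\in k_{n+1}}a(vt)\qquad\text{for all $n\ge0$ and $v\in X_n$.}
\]
The flows form a closed subgroup of $\bbF_2^T$. Put
\[
A_j=\{a\text{ a flow}\mid a(v0)=0\text{ for all $v\in X_n$ with $n\ge j$}\},\qquad A=\bigcup_jA_j .
\]
Each $A_j$ is compact, open in $A_{j+1}$, and invariant under $\Sigma_j$. We set $G_j=A_j\rtimes\Sigma_j$ and $G=\bigcup_jG_j=A\rtimes\Sigma$. This group is solvable of derived length at most three.

For $\omega\in\prod_nk_n$, the indicator function $\delta_\omega$ of the set of prefixes of $\omega$ is a flow. It belongs to $A$ exactly when $\omega$ has finitely many zero coordinates.

\begin{lemma}\label{lem:unbounded}
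We have $B(G)=\{1\}$.
\end{lemma}

\begin{proof}
Let $a\in A$ be non-zero. A vertex where $a$ equals $1$ has a child where $a$ equals $1$. So for every large $n$ there are $v\in X_n$ and $t\in k_{n+1}$ with $a(vt)=1$. Translating the $(n+1)$-st coordinate by $-t$ gives a conjugate of $a$ that equals $1$ at $v0$, and hence is not in $G_n$. Thus the normal subgroups $A$ and $B(G)$ intersect trivially, and so they commute.

The sequences $\omega$ with $\delta_\omega\in A$ are dense in $\prod_nk_n$, so $\Sigma$ acts faithfully on $A$. Hence $A$ is its own centraliser. It follows that $B(G)\le A$, so $B(G)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\ref{ex:lattice}]
Let $D$ be the subgroup of those $a\in A$ such that, for every vertex $v$, the value $a(vt)$ is the same for all $t\ne1$. It is invariant under $\Lambda$, so we may form $\Gamma=D\rtimes\Lambda$. The involution $z=\delta_{(1,1,\dots)}$ belongs to $D$ and is fixed by $\Lambda$. It is therefore central in $\Gamma$.

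We check that $\Gamma$ is a lattice. An element $a\in D$ is determined by $a(\varnothing)$ and the finitely supported function $v\mapsto a(v0)$, and these data can be prescribed freely: the flow equation determines the values $a(v1)$ recursively. Writing $r_j=\sum_{n<j}|X_n|$, we get $|D\cap A_j|=2^{r_j+1}$ and $[A_j:A_0]=2^{r_j}$. Also $\Lambda\cap\Sigma_j=\prod_{n\le j}\Lambda_n$. Hence $\Gamma\cap G_j$ is finite, and $\Gamma$ is discrete.

Normalise Haar measure so that $G_0$ has volume $1$. The image of $G_j$ in $G/\Gamma$ has volume
\[
\frac{[G_j:G_0]}{|\Gamma\cap G_j|}
=\frac{2^{r_j}\prod_{n\le j}q_n}{2^{r_j+1}\prod_{n\le j}(q_n-1)}
=\frac12\prod_{n\le j}\frac1{1-2^{-n}},
\]
which is bounded in $j$. So $\Gamma$ is a lattice. The map $g\Gamma\mapsto g\langle z\rangle g^{-1}$ gives the required IRS, and Lemma \ref{lem:unbounded} completes the proof.
\end{proof}

\subsection{A group generated by a compact IRS}

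The second example is obtained by iterating a construction with finite groups. The group $E$ in the proof is a version of the cube group of Host--Kra \cite{HK}.

\begin{lemma}\label{lem:finite}
Let $F$ be a finite $2$-group, let $\sigma$ be a central probability measure on $F$ of full support, and let $0<\epsilon<1$. There are a finite $2$-group $F'$, an epimorphism $\theta\colon F'\to F$, a central probability measure $\sigma'$ on $F'$ of full support with $\theta_*\sigma'=\sigma$, and a subgroup $M\le F'$, such that:
\begin{enumerate}[label=(\alph*)]
\item the conjugates of $M$ have trivial intersection;
\item $\sigma'(M\cap\theta^{-1}(f))\ge(1-\epsilon)\sigma(f)$ for all $f\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\gamma_1F\ge\gamma_2F\ge\cdots$ be the lower central series, and choose $c\ge1$ with $\gamma_{c+1}F=\{1\}$. Choose $r$ with $c2^{-r}\le\epsilon/2$. Put $I=(\bbZ/2^r\bbZ)^c$, and let $J\subseteq I$ consist of the elements with at least one zero coordinate. Then $|J|\le\epsilon|I|/2$. Every subset of $I$ of size at most $c$ has a translate inside $J$: translate so that, for each $l$, the $l$-th coordinate of its $l$-th element becomes zero.

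We work in the group of functions from the power set $\calP(I)$ to $F$. For $f\in F$ and non-empty $R\subseteq I$, let $f^R$ be the function with $f^R(S)=f$ if $R\subseteq S$, and $f^R(S)=1$ otherwise. Put $E_R=\{f^R\mid f\in\gamma_{|R|}F\}$, and let $E$ be the group generated by all the $E_R$. We have $[E_R,E_{R'}]\le E_{R\cup R'}$. List the non-empty subsets of $I$ as $R_1,\dots,R_m$, by non-decreasing size. By downward induction on $l$, the product $E_{R_l}\cdots E_{R_m}$ is a normal subgroup of $E$. So every $\phi\in E$ can be written as
\[
\phi=f_1^{R_1}\cdots f_m^{R_m},\qquad f_l\in\gamma_{|R_l|}F .
\]
If $\phi\ne1$ and $l$ is least with $f_l\ne1$, then $|R_l|\le c$ and $\phi(R_l)=f_l\ne1$.

The group $I$ acts on $E$ by translating subsets. Define
\[
F'=E\rtimes I,\qquad \theta(\phi,i)=\phi(I),\qquad M=\{\phi\in E\mid \phi(S)=1\text{ for all }S\subseteq J\}.
\]
Then $\theta$ is an epimorphism and $M$ is normal in $E$. An element of all the conjugates of $M$ takes the value $1$ on every set of size at most $c$, so it is trivial. This proves (a).

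Choose $f\in F$ with law $\sigma$, and $i\in I$ and $e\in E$ uniformly, all independently. The law $\tau$ of $y=ef^{\{i\}}e^{-1}$ is invariant under conjugation by $E$ and by $I$, so it is central. The element $\theta(y)=e(I)fe(I)^{-1}$ has law $\sigma$ and is independent of $i$. Moreover, $y\in M$ whenever $i\notin J$. Hence $\tau$ satisfies (b) with $\epsilon/2$ in place of $\epsilon$. Let $\tau'$ be the lift of $\sigma$ that is uniform on each fibre of $\theta$. It is central and has full support, so $\sigma'=(1-\frac\epsilon2)\tau+\frac\epsilon2\tau'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\ref{ex:spanning}]
Start with $F_1=\bbZ/2\bbZ$ and its uniform measure $\sigma_1$. Apply Lemma \ref{lem:finite} to $(F_n,\sigma_n)$ with $\epsilon=2^{-n}$, obtaining an epimorphism $F_{n+1}\to F_n$, a measure $\sigma_{n+1}$ and a subgroup $M_n\le F_{n+1}$. Let $\nu$ be the inverse limit of the $\sigma_n$, a central probability measure on $\varprojlim F_n$. For $j\ge1$, put
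\[
G_j=\{x\in\varprojlim F_n\mid x_{n+1}\in M_n\text{ for all }n\ge j\},\qquad G=\bigcup_jG_j .
\]
The sets $\{x\in G_j\mid x_j=f\}$, for $j\ge1$ and $f\in F_j$, form a basis of the topology of $G$. Iterating Lemma \ref{lem:finite}(b) gives
\[
\nu(\{x\in G_j\mid x_j=f\})\ \ge\ \sigma_j(f)\prod_{n\ge j}(1-2^{-n})\ >\ 0 .
\]
Summing over $f$ shows that $\nu(G_j)\to1$. So $\nu$ is a central probability measure on $G$ of full support, and $G$ surjects onto every $F_j$. All elements of $G$ are elliptic, so the image of $\nu$ under the Borel map $x\mapsto\overline{\langle x\rangle}$ is a compact IRS $\mu$, as in \cite[Remark 2.5]{CGGL}. Since $\nu(\ncm)=1$, we have $\ncm=G$.

Finally, let $1\ne x\in G$. For all large $n$ we have $x_{n+1}\ne1$, and by Lemma \ref{lem:finite}(a) some conjugate of $x_{n+1}$ is not in $M_n$. As $G$ surjects onto $F_{n+1}$, some $G$-conjugate of $x$ is not in $G_n$. Therefore $B(G)=\{1\}$.
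\end{proof}

\end{document}
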